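\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate,1]{wide, label=\textnormal{\textbf{(\roman*)}}, labelindent=0pt, itemsep=.06in}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
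\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The singularity dichotomy for directed polymers]{A short proof of the singularity dichotomy\\ for directed polymers in a Gaussian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Chen, Ouyang, Tindel and Xia showed that the continuous directed polymer in a
  Gaussian environment on $\R^d$, white in time and with spatial spectral measure
  $\widehat f$, is singular with respect to Wiener measure when
  $\widehat f(\R^d)=\infty$ and equivalent to it otherwise. We give a short proof
  under Dalang's condition alone. The It\^o isometry identifies the polymer as the
  conditional law of a Brownian path, given a noise that has been shifted along
  this path. The squared norm of the shift is proportional to $\widehat f(\R^d)$,
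  and the dichotomy follows. The argument also constructs the polymer measure and
  exhibits a set of paths that separates it from Wiener measure. Finally, we give
  a short proof of the diffusive limit in dimension $d\ge3$, for a wider range of
  temperatures.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper gives a short proof of the main theorem of Chen, Ouyang, Tindel and
Xia~\cite[Theorem~3.8]{COTX}, which decides when a continuous directed polymer is
singular with respect to Wiener measure. No result of~\cite{COTX} is used. From
the theory of the stochastic heat equation we need only well-posedness and the
usual second moment bound. Section~\ref{S:background} reviews earlier work,
Sections~\ref{S:she} and~\ref{S:polymer} define the model, and
Section~\ref{S:results} describes the results and the method.

\subsection{Background}\label{S:background}

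A continuous directed polymer is, formally, a Brownian path weighted by the
exponential of the noise integrated along it. For a spatially rough noise this
integral does not exist. The polymer is then defined through the stochastic heat
equation, and it need not have a density with respect to Wiener measure. Two
methods have been used to show that it has none.

\subsubsection{Dyadic densities}

Alberts, Khanin and Quastel~\cite{AKQ} constructed the polymer for space-time
white noise in dimension $1+1$. They proved singularity by showing that the
density of the path sampled at dyadic times tends to zero. The
article~\cite{COTX} carries this method over to correlated noises on $\R^d$. It
expands each factor of the dyadic density in Wiener chaos, shows that the first
chaos dominates, and controls the logarithm of the product by hypercontractivity
and a Gaussian perturbation lemma. Equivalence, in the case
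$\widehat f(\R^d)<\infty$, is proved there by a separate argument.

\subsubsection{Randomized shifts}

The second method weights the law of the environment by the partition function,
an idea going back to Kahane and Peyri\`ere~\cite{KP}. Our proof belongs to this
line of work, and the following contributions are the closest to it.

\begin{enumerate}
  \item Shamov~\cite{Sh} characterized subcritical Gaussian multiplicative chaos
    by the property that this weighting shifts the Gaussian field at a random
    location. For a mollified noise and an infinite time horizon, such a chaos on
    Wiener space and its thick paths are studied in~\cite{BLM}.

  \item Quastel, Ram\'{\i}rez and Vir\'ag~\cite{QRV} proved the shift formula for
    the polymer of~\cite{AKQ}. They build the chaos as a martingale limit,
    controlled by exponential moments of intersection local times, and relate it to
    the stochastic heat equation through a Skorokhod integral.

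  \item Relying on~\cite{QRV}, Ganguly, Ginsburg and Himwich~\cite{GGH} showed that
    the white noise polymers at two different temperatures are mutually singular.
    This includes the theorem of~\cite{AKQ}. They also point out that the
    multiplicative chaos viewpoint applies to correlated disorder.
\end{enumerate}

Thus neither the shift formula nor its use in proving singularity is a new idea.
Our contribution is to read the formula directly off the mild equation, for every
noise that satisfies Dalang's condition. This removes the estimates of the first
method, and also the construction and identification of the chaos on which the
second one rests.

\subsection{The stochastic heat equation}\label{S:she}

We write $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$ for the heat kernel,
$\widehat\phi(\xi)=\int e^{-i\xi\cdot x}\phi(x)\,\ud x$ for the Fourier transform
in space, and $\|\cdot\|_2$ for the norm of $L^2(\Omega)$.

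\begin{definition}\label{D:noise}
  Let $\Gamma$ be a nonnegative, nonnegative definite tempered measure on $\R^d$,
  and let the measure $\widehat f$ be its Fourier transform. We leave aside the
  trivial case $\Gamma=0$. Let $\ch$ be the Hilbert space obtained by completing
  the real Schwartz functions on $\R_+\times\R^d$ for
  \begin{equation}\label{E:cov}
    \begin{aligned}
      \langle\phi,\psi\rangle_\ch
      &=\int_0^\infty\ud t\int_{\R^d}\Gamma(\ud w)\int_{\R^d}\phi(t,z)\,\psi(t,z-w)\,\ud z\\
      &=(2\pi)^{-d}\int_0^\infty\ud t\int_{\R^d}
        \widehat\phi(t,\xi)\,\overline{\widehat\psi(t,\xi)}\,\widehat f(\ud\xi).
    \end{aligned}
  \end{equation}
  The noise is a centered Gaussian family $\{W(\phi);\,\phi\in\ch\}$ with
  covariance~\eqref{E:cov}, on a complete probability space
  $(\Omega,\mathcal F,\PP)$. Our standing assumption is \emph{Dalang's condition}
  \begin{equation}\label{E:Dalang}
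    \Upsilon(\lambda)\coloneqq(2\pi)^{-d}\int_{\R^d}\frac{\widehat f(\ud\xi)}{\lambda+|\xi|^2}<\infty,
    \qquad\lambda>0.
  \end{equation}
\end{definition}

For $\ep>0$, the function
\begin{equation}\label{E:Gamma-eps}
  \Gamma_\ep(x)\coloneqq(\Gamma*p_\ep)(x)
  =(2\pi)^{-d}\int_{\R^d}e^{i\xi\cdot x-\ep|\xi|^2/2}\,\widehat f(\ud\xi)
\end{equation}
is bounded and continuous. Its value $k(\ep)\coloneqq\Gamma_\ep(0)$ is positive
and nonincreasing in $\ep$, and by monotone convergence
\begin{equation}\label{E:sigma}
  \lim_{\ep\downarrow0}k(\ep)=\sigma^2,
  \quad\text{where}\quad
  \sigma^2\coloneqq(2\pi)^{-d}\,\widehat f(\R^d)\in(0,\infty].
\end{equation}

Stochastic integrals are taken in the sense of Walsh and Dalang~\cite{Wa,Da}. They
are centered and satisfy the It\^o isometry
$\E[\int G\,\ud W\int G'\,\ud W]=\E\langle G,G'\rangle_\ch$. Given $\beta>0$, the
stochastic heat equation started from $\delta_y$ at time $s$ has the mild form
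\begin{equation}\label{E:mild}
  \cz(s,y;t,x)=p_{t-s}(x-y)
  +\beta\int_s^t\!\int_{\R^d}p_{t-r}(x-z)\,\cz(s,y;r,z)\,W(\ud r,\ud z).
\end{equation}
The following result is standard; see~\cite[Theorem~2.4]{CK}
and~\cite[Theorem~1.7]{CH}. The short computation behind it is recalled in
Appendix~\ref{S:appendix}.

\begin{theorem}\label{T:she}
  Equation~\eqref{E:mild} has a unique random field solution, which is the
  $L^2(\Omega)$ limit of its Picard iterates. For each $T>0$ there is a constant
  $C_T$ such that
  \begin{equation}\label{E:moment}
    \|\cz(s,y;t,x)\|_2\le C_T\,p_{t-s}(x-y),
    \qquad 0\le s<t\le T,\quad x,y\in\R^d.
  \end{equation}
\end{theorem}

Like its Picard iterates, $\cz(s,y;t,x)$ depends only on the noise in the time
interval $(s,t]$. As usual, we work with a jointly measurable version.

\subsection{The polymer measure}\label{S:polymer}

Fix $T>0$. Let $X$ be the canonical process on $\cc_T=C([0,T];\R^d)$ and let
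$\bP_0$ be Wiener measure. A \emph{cylinder} is a set
\begin{equation}\label{E:cylinder}
  A=\{(X_{t_1},\dots,X_{t_n})\in B\},
  \qquad 0=t_0<t_1<\dots<t_n=T,\quad B\subset\R^{nd}\text{ Borel}.
\end{equation}
With $x_0=0$, its weight and the partition function are defined by
\begin{equation}\label{E:M}
  M_\bt(B)\coloneqq\int_B\prod_{i=1}^n\cz(t_{i-1},x_{i-1};t_i,x_i)\,\ud x_1\cdots\ud x_n,
  \qquad
  \cz_T\coloneqq\int_{\R^d}\cz(0,0;T,x)\,\ud x .
\end{equation}
The factors of the product are independent. Hence, by~\eqref{E:moment}, these
integrals converge absolutely, both almost surely and in $L^2(\Omega)$.

\begin{definition}\label{D:polymer}
  The \emph{quenched polymer measure} is the random probability measure
  $\bP^W_{\beta,T}$ on $\cc_T$ such that, for every cylinder~\eqref{E:cylinder},
  \begin{equation}\label{E:fdd}
    \bP^W_{\beta,T}(A)=\frac{M_\bt(B)}{\cz_T}\qquad\text{almost surely}.
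  \end{equation}
  Its expectation is written $\bE^W_{\beta,T}$, and we drop the index $T$ when
  $T=1$. The \emph{annealed measures} on $\Omega\times\cc_1$ are
  $\PP_\beta(\ud\omega,\ud X)=\PP(\ud\omega)\,\bP^W_\beta(\ud X)$ and
  $\PP_0=\PP\otimes\bP_0$.
\end{definition}

These are the finite dimensional distributions used in~\cite{AKQ,COTX}. Countably
many cylinders determine a probability measure on $\cc_T$, so $\bP^W_{\beta,T}$ is
unique up to a $\PP$-null set. Its existence and the positivity of $\cz_T$ will
come out of the proof.

\subsection{Main results and strategy}\label{S:results}

We summarize the results here. Full statements are given in
Sections~\ref{S:local} and~\ref{S:diffusive}.

\begin{enumerate}
  \item The main result is Theorem~\ref{T:main}. If $\widehat f(\R^d)=\infty$,
    then $\PP_\beta\perp\PP_0$ and almost surely $\bP^W_\beta\perp\bP_0$. If
    $\widehat f(\R^d)<\infty$, both pairs of measures are equivalent. In the first
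    case we exhibit a separating set of paths, as asked for
    in~\cite[Section~1.4]{COTX}.

  \item Corollary~\ref{C:pathwise} shows that each almost sure property of Brownian
    motion is also an almost sure property of the polymer. This contains the
    results of~\cite{COTX} on H\"older continuity and quadratic variation.

  \item Theorem~\ref{T:diffusive} gives the diffusive limit for $d\ge3$ and
    $\beta<\Upsilon(0)^{-1/2}$. It is obtained in~\cite[Theorem~4.16]{COTX} for
    $\beta<\frac12\Upsilon(0)^{-1/2}$.
\end{enumerate}

The proofs of (i) and (iii) in~\cite{COTX} use estimates that require
$\int(1+|\xi|^2)^{\eta-1}\widehat f(\ud\xi)<\infty$ for some $\eta>0$. This
strengthening of~\eqref{E:Dalang} is not needed here.

The proof of the dichotomy has three steps. First, we test~\eqref{E:mild} against
an exponential of the noise. The It\^o isometry turns it into a deterministic heat
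equation with a bounded potential, to which the classical Feynman--Kac formula
applies. Second, we read the result as an equality of Laplace transforms. It says
that under $\cz_1\PP_\beta$ the path is Brownian and the noise is shifted along
it. Third, we check that the shift has squared norm $\beta^2\sigma^2$ for every
path. A Gaussian measure and its translate are equivalent if the shift has finite
norm, and singular if it does not.

\subsection{Outline of the paper}

Section~\ref{S:prelim} contains a lemma on Gaussian measures and the Feynman--Kac
identity. Section~\ref{S:local} constructs the polymer and proves the dichotomy.
Section~\ref{S:diffusive}, which the dichotomy does not depend on, treats the
diffusive limit. The appendix recalls the proof of~\eqref{E:moment}.

\section{Preliminary results}\label{S:prelim}

In Section~\ref{S:wiener} we choose coordinates for the noise and give a criterion
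for a random variable to be the density of a randomly shifted noise.
Section~\ref{S:FK} verifies this criterion for the weights~\eqref{E:M}.

\subsection{Coordinates on the Wiener space of \texorpdfstring{$W$}{W}}\label{S:wiener}

Let $\cd$ be the real linear span of the countable family
\[
  (t,x)\mapsto\1_{(a,b]}(t)\,p_\ep(x-y),
  \qquad 0\le a<b\text{ and }\ep>0\text{ rational},\quad y\in\QQ^d.
\]
This space is dense in $\ch$. Indeed, by~\eqref{E:cov} any $h\in\ch$ has a Fourier
transform $\widehat h\in L^2(\ud t\otimes\widehat f)$. If $h\perp\cd$, then for
rational $a<b$ the Fourier transform of the finite complex measure
$e^{-|\xi|^2/2}\big(\int_a^b\widehat h(t,\xi)\,\ud t\big)\widehat f(\ud\xi)$
vanishes on $\QQ^d$. All these measures are therefore zero, and so $h=0$.

For $\phi\in\cd$ and $X\in\cc_T$, we set
\begin{equation}\label{E:ell}
  \begin{gathered}
    V_\phi(t,x)\coloneqq\big(\Gamma*\phi(t,\cdot)\big)(x)
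    =(2\pi)^{-d}\int_{\R^d}e^{i\xi\cdot x}\,\widehat\phi(t,\xi)\,\widehat f(\ud\xi),\\
    \ell_X(\phi)\coloneqq\int_0^TV_\phi(t,X_t)\,\ud t.
  \end{gathered}
\end{equation}
The potential $V_\phi$ is bounded and continuous in $x$, by~\eqref{E:Gamma-eps}.
Thus $\ell_X(\phi)$ is continuous in $X$. It is linear in $\phi$, and it vanishes
when $\|\phi\|_\ch=0$.

The Gram--Schmidt procedure yields an orthonormal basis $(e_j)_{j\ge1}$ of $\ch$
whose linear span is $\cd$. Define two elements of $\R^\NN$ by
\[
  \zeta\coloneqq\big(W(e_j)\big)_{j\ge1},
  \qquad
  m(X)\coloneqq\big(\ell_X(e_j)\big)_{j\ge1}.
\]
The law of $\zeta$ is the standard Gaussian product measure $\gamma$. Every
functional of the noise is almost surely a Borel function of $\zeta$, and we
identify it with that function. Finally, let
$\ce(\phi)\coloneqq\exp(W(\phi)-\frac12\|\phi\|_\ch^2)$. If $a\in\R^\NN$ is
finitely supported and $\phi=\sum_ja_je_j$, then
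\begin{equation}\label{E:coordinates}
  \ce(\phi)=e^{a\cdot\zeta-|a|^2/2}
  \qquad\text{and}\qquad
  \ell_X(\phi)=a\cdot m(X).
\end{equation}

The second assertion of the next lemma is a form of the zero-one argument that is
customary for partition functions; see, e.g.,~\cite{Bo}.

\begin{lemma}\label{L:gauss}
  Let $F\in L^2(\gamma)$, and let $\mu$ be a finite nonnegative measure on
  $\R^\NN$. Suppose that for every finitely supported $a$,
  \begin{equation}\label{E:laplace}
    \E\big[F(\zeta)\,e^{a\cdot\zeta-|a|^2/2}\big]=\int e^{a\cdot v}\,\mu(\ud v).
  \end{equation}
  Then $F\gamma=\gamma*\mu$. If $\mu\ne0$, then $F>0$ $\gamma$-almost everywhere.
\end{lemma}

\begin{proof}
  Multiply~\eqref{E:laplace} by $e^{|a|^2/2}$. We find that the finite dimensional
  marginals of the signed measure $F\gamma$ and of $\gamma*\mu$ have the same,
  everywhere finite, Laplace transforms. Hence $F\gamma=\gamma*\mu$, and in
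  particular $F\ge0$.

  Let $\mu_n$ be the image of $\mu$ under the map that sets the first $n$
  coordinates to zero. A translation of finitely many coordinates preserves
  $\gamma$-null sets, so $\gamma*\mu_n\sim\gamma*\mu$. Moreover
  $\gamma*\mu_n=F_n\gamma$, where $F_n$ is obtained from $F$ by integrating out the
  first $n$ coordinates. Hence $\{F>0\}$ agrees almost everywhere with each set
  $\{F_n>0\}$, and therefore with the tail event $\limsup_n\{F_n>0\}$. By
  Kolmogorov's zero-one law its measure is $0$ or $1$. If $\mu\neq0$, it is $1$.
\end{proof}

\subsection{A Feynman--Kac identity}\label{S:FK}

The map $\phi\mapsto\E[\ce(\phi)F]$ is known as the $S$-transform of $F$. Its use
to turn a linear stochastic equation into a deterministic one is classical in
white noise analysis; see~\cite{HOUZ}, and~\cite{Sc} for its combination with the
Feynman--Kac formula. We denote by $\bE_{s,y;t,x}$ the expectation for a Brownian
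bridge from $(s,y)$ to $(t,x)$.

\begin{lemma}\label{L:FK}
  Let $\phi\in\cd$. For $0\le s<t$ and $x,y\in\R^d$ we have
  \begin{equation}\label{E:FK-bridge}
    \E\big[\ce(\phi)\,\cz(s,y;t,x)\big]
    =p_{t-s}(x-y)\,\bE_{s,y;t,x}\Big[e^{\beta\int_s^tV_\phi(r,X_r)\,\ud r}\Big].
  \end{equation}
  Moreover, for every cylinder~\eqref{E:cylinder},
  \begin{equation}\label{E:FK}
    \E\big[\ce(\phi)\,M_\bt(B)\big]=\bE_0\big[\1_A\,e^{\beta\ell_X(\phi)}\big].
  \end{equation}
\end{lemma}

\begin{proof}
  Set $\ce_{s,t}=\ce(\phi\1_{(s,t]})$. For any partition of $\R_+$ into finitely
  many intervals, these variables are independent, have mean one, and have product
  $\ce(\phi)$. With $(s,y)$ fixed, the left-hand side of~\eqref{E:FK-bridge} is
  thus
  \[
    q(t,x)\coloneqq\E\big[\ce_{s,t}\,\cz(s,y;t,x)\big].
  \]
  It\^o's formula gives
  $\ce_{s,t}=1+\int_s^t\int_{\R^d}\ce_{s,r}\,\phi(r,z)\,W(\ud r,\ud z)$. We
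  multiply this by~\eqref{E:mild} and take expectations. Since $\ce_{s,r}$ does not
  depend on $z$, the It\^o isometry and the first line of~\eqref{E:cov} yield
  \begin{equation}\label{E:duhamel}
    q(t,x)=p_{t-s}(x-y)+\beta\int_s^t\!\int_{\R^d}p_{t-r}(x-z)\,V_\phi(r,z)\,q(r,z)\,\ud z\,\ud r.
  \end{equation}
  Now iterate~\eqref{E:duhamel}. The product of heat kernels in the term of order
  $n$ is $p_{t-s}(x-y)$ times the $n$-point density of the bridge, so this term
  equals
  \[
    p_{t-s}(x-y)\,\frac{1}{n!}\,\bE_{s,y;t,x}\Big[\Big(\beta\int_s^tV_\phi(r,X_r)\,\ud r\Big)^n\Big].
  \]
  By~\eqref{E:moment} and the Cauchy--Schwarz inequality,
  $|q(r,z)|\le C\,p_{r-s}(z-y)$ for $s<r\le t$. The remainder of order $n$ is
  therefore at most $C\,p_{t-s}(x-y)\,(\beta t\|V_\phi\|_\infty)^n/n!$, which tends
  to zero. Summing the series proves~\eqref{E:FK-bridge}.

  By Fubini's theorem and independence over the intervals $(t_{i-1},t_i]$,
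  \[
    \E\big[\ce(\phi)\,M_\bt(B)\big]
    =\int_B\prod_{i=1}^n\E\big[\ce_{t_{i-1},t_i}\,\cz(t_{i-1},x_{i-1};t_i,x_i)\big]\,\ud x_1\cdots\ud x_n .
  \]
  Insert~\eqref{E:FK-bridge} in each factor. Given $X_{t_1},\dots,X_{t_n}$, a
  Brownian path consists of independent bridges, so we obtain~\eqref{E:FK}.
\end{proof}

\section{Local properties of the polymer}\label{S:local}

We first combine Lemmas~\ref{L:gauss} and~\ref{L:FK} to describe the joint law of
the noise and the path. The dichotomy is then read off from this description.

\subsection{Construction and pathwise properties}

For space-time white noise in dimension $1+1$, formula~\eqref{E:shift} below is
due to~\cite{QRV}.

\begin{proposition}\label{P:shift}
  Let $\beta,T>0$. Then $\cz_T>0$ almost surely, and the polymer measure exists and
  is a function of $\zeta$. For every Borel function $G\ge0$ on
  $\R^\NN\times\cc_T$,
  \begin{equation}\label{E:shift}
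    \E\Big[\cz_T\,\bE^W_{\beta,T}\big[G(\zeta,X)\big]\Big]
    =\E\,\bE_0\big[G(\zeta+\beta m(X),X)\big].
  \end{equation}
\end{proposition}

\begin{proof}
  Let $Q$ be the law of $(\zeta+\beta m(X),X)$ under $\PP\otimes\bP_0$, and let $A$
  be a cylinder~\eqref{E:cylinder}. By~\eqref{E:coordinates} and~\eqref{E:FK},
  Lemma~\ref{L:gauss} applies with $F=M_\bt(B)$ and with $\mu$ the image of
  $\1_A\bP_0$ under $\beta m$. It gives
  \begin{equation}\label{E:Q}
    Q(\ud v\times A)=M_\bt(B)(v)\,\gamma(\ud v).
  \end{equation}
  The case $n=1$, $B=\R^d$ shows that the first marginal of $Q$ is $\cz_T\gamma$
  and that $\cz_T>0$ almost surely. Since $\cc_T$ is Polish, there is a probability
  kernel $K$ such that
  \begin{equation}\label{E:K}
    Q(\ud v,\ud X)=\cz_T(v)\,\gamma(\ud v)\,K(v,\ud X).
  \end{equation}
  Comparing with~\eqref{E:Q}, we get $\cz_T\,K(\zeta,A)=M_\bt(B)$ almost surely.
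  Hence $K(\zeta,\cdot)$ is the polymer measure, and~\eqref{E:K}
  is~\eqref{E:shift}.
\end{proof}

\begin{corollary}\label{C:pathwise}
  For a Borel set $A\subset\cc_T$, we have $\bP_0(A)=0$ if and only if
  $\bP^W_{\beta,T}(A)=0$ almost surely. In particular, the polymer path is almost
  surely H\"older continuous of every order less than $\frac12$, and its dyadic
  quadratic variation is $tI_d$.
\end{corollary}

\begin{proof}
  Taking $G=\1_A(X)$ in~\eqref{E:shift} gives
  $\E[\cz_T\,\bP^W_{\beta,T}(A)]=\bP_0(A)$, and $\cz_T>0$.
\end{proof}

\subsection{Singularity of the polymer measure}

In this subsection $T=1$. By Corollary~\ref{C:pathwise}, a set that separates
$\bP^W_\beta$ from $\bP_0$ has to depend on the noise. We define it through the
energy that the path collects from the first $n$ coordinates of the noise, and the
variance of that energy:
\[
  H_n(\zeta,X)\coloneqq\sum_{j=1}^nm_j(X)\,\zeta_j,
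  \qquad
  \sigma_n^2(X)\coloneqq\sum_{j=1}^nm_j(X)^2 .
\]

\begin{theorem}\label{T:main}
  Assume Dalang's condition~\eqref{E:Dalang}, and let $\beta>0$.
  \begin{enumerate}
    \item If $\widehat f(\R^d)=\infty$, then $\PP_\beta\perp\PP_0$, and
      $\bP^W_\beta\perp\bP_0$ almost surely. More precisely, the set
      \[
        A^W_\beta\coloneqq\Big\{X\in\cc_1:\ \lim_{n\to\infty}\frac{H_n(\zeta,X)}{\sigma_n^2(X)}=\beta\Big\}
      \]
      almost surely satisfies $\bP^W_\beta(A^W_\beta)=1$ and $\bP_0(A^W_\beta)=0$.

    \item If $\widehat f(\R^d)<\infty$, then $\PP_\beta\sim\PP_0$, and
      $\bP^W_\beta\sim\bP_0$ almost surely. In both cases the density is
      $\cz_1^{-1}\exp(\beta H-\beta^2\sigma^2/2)$, where $H=\lim_nH_n$.
  \end{enumerate}
  Consequently, $\PP_\beta\perp\PP_0$ exactly when $\widehat f(\R^d)=\infty$, or
  equivalently when $k(0+)=\infty$.
\end{theorem}

\begin{proof}
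  Lemma~\ref{L:norm} below shows that $\sigma_n^2(X)\uparrow\sigma^2$ for every
  path $X$. For fixed $X$, the sequence $(H_n)_{n\ge1}$ has under $\PP$ the law of
  a real Brownian motion observed at the times $\sigma_n^2(X)$. We treat the two
  cases in turn.

  \smallskip
  \noindent\textit{Case 1: $\sigma^2=\infty$.} By the strong law of large numbers
  for Brownian motion, $H_n/\sigma_n^2\to0$ almost surely for each $X$. The ratio
  is jointly measurable, so the convergence holds $\PP_0$-almost surely. In
  particular, $\bP_0(A^W_\beta)=0$ almost surely.

  Replacing $\zeta$ by $\zeta+\beta m(X)$ adds exactly $\beta$ to the ratio. Hence
  \eqref{E:shift} gives
  \[
    \E\big[\cz_1\,\bP^W_\beta(\cc_1\setminus A^W_\beta)\big]
    =\PP_0\big(H_n/\sigma_n^2\not\to0\big)=0 .
  \]
  Since $\cz_1>0$, we obtain $\bP^W_\beta(A^W_\beta)=1$ almost surely. Integrating
  over the noise, we see that the event $\{H_n/\sigma_n^2\to\beta\}$ has
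  probability one under $\PP_\beta$ and zero under $\PP_0$.

  \smallskip
  \noindent\textit{Case 2: $\sigma^2<\infty$.} For each $X$, the sequence $H_n$ now
  converges almost surely to a finite limit $H$. We set $H=0$ where it does not,
  so that $D\coloneqq\exp(\beta H-\beta^2\sigma^2/2)$ is a Borel function on
  $\R^\NN\times\cc_1$ with values in $(0,\infty)$. The Cameron--Martin
  theorem~\cite[Theorem~14.1]{Ja} states that, for a square summable sequence $h$,
  the law of $\zeta+h$ has density $\exp(\sum_jh_jv_j-|h|^2/2)$ with respect to
  $\gamma(\ud v)$. With $h=\beta m(X)$, it turns~\eqref{E:shift} into
  \[
    \E\Big[\cz_1\,\bE^W_\beta\big[G(\zeta,X)\big]\Big]=\E\,\bE_0\big[D(\zeta,X)\,G(\zeta,X)\big].
  \]
  Take $G=g(\zeta)\1_A(X)$, with $g\ge0$ arbitrary and $A$ in a countable algebra
  that generates the Borel sets of $\cc_1$. We find that almost surely
  $\bP^W_\beta(\ud X)=\cz_1^{-1}D(\zeta,X)\,\bP_0(\ud X)$. This density is positive
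  and jointly measurable, which proves both equivalences.
\end{proof}

It remains to compute the norm of the shift.

\begin{lemma}\label{L:norm}
  For every $X\in\cc_1$ we have $\sum_{j\ge1}m_j(X)^2=\sigma^2$.
\end{lemma}

\begin{proof}
  Since the $e_j$ are orthonormal and span $\cd$,
  \[
    \sum_{j\ge1}m_j(X)^2=\sup\Big\{\frac{\ell_X(\phi)^2}{\|\phi\|_\ch^2}:\ \phi\in\cd,\ \|\phi\|_\ch>0\Big\}.
  \]
  The Cauchy--Schwarz inequality in $L^2(\ud t\otimes\widehat f)$, applied
  to~\eqref{E:ell}, bounds this supremum by $\sigma^2$.

  For the reverse inequality, take a rational $\ep>0$ and a left-continuous step
  function $Y\colon(0,1]\to\QQ^d$ with rational jump times. Then
  $\phi(t,x)=\1_{(0,1]}(t)\,p_\ep(x-Y_t)$ belongs to $\cd$, and
  \[
    \|\phi\|_\ch^2=k(2\ep)\le k(\ep),
    \qquad
    \ell_X(\phi)=\int_0^1\Gamma_\ep(X_t-Y_t)\,\ud t .
  \]
  As $Y\to X$ uniformly, $\ell_X(\phi)\to\Gamma_\ep(0)=k(\ep)$. The supremum is
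  therefore at least $k(\ep)$. Letting $\ep\downarrow0$ and using~\eqref{E:sigma}
  proves the lemma, and with it Theorem~\ref{T:main}.
\end{proof}

\begin{remark}
  The sets $A^W_\beta$ are disjoint for different values of $\beta$. So if
  $\widehat f(\R^d)=\infty$ and $\beta\ne\beta'$, then
  $\bP^W_\beta\perp\bP^W_{\beta'}$ almost surely. For white noise, singularity
  across temperatures was proved in~\cite{GGH}.
\end{remark}

\section{Diffusive behavior in high temperature}\label{S:diffusive}

Diffusivity at high temperature goes back to~\cite{IS,Bo} for lattice polymers;
see~\cite{BM} for a mollified white noise. In~\cite{COTX} it is derived from a
second moment formula for two Brownian paths, which is obtained by smoothing the
noise and passing to the limit with uniform H\"older estimates. Here too, one can
work directly with the mild equation.

\begin{theorem}\label{T:diffusive}
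  Let $d\ge3$, and suppose that $\Upsilon(0)<\infty$ and $\beta^2\Upsilon(0)<1$.
  \begin{enumerate}
    \item The process $(\cz_t)$ is a positive martingale with mean one. It
      converges in $L^2(\Omega)$ to a limit $\cz_\infty$, which has mean one and is
      almost surely positive.
    \item Let $\nu$ be the standard Gaussian law on $\R^d$. For every bounded Borel
      function $g\colon\R^d\to\R$,
      \[
        \bE^W_{\beta,T}\big[g(X_T/\sqrt T)\big]\longrightarrow\nu(g)
        \quad\text{in probability as }T\to\infty .
      \]
  \end{enumerate}
\end{theorem}

\begin{proof}
  Write $u(t,x)=\cz(0,0;t,x)$. We proceed in three steps.

  \smallskip
  \noindent\textit{Step 1: A second moment formula.} By~\eqref{E:FK-bridge},
  Lemma~\ref{L:gauss} applies to $F=u(t,x)/p_t(x)$, with $\mu$ the law of
  $\beta m(X)$ under the bridge on $[0,t]$. So $u(t,x)>0$ almost surely for each
  $(t,x)$, and
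  \[
    \rho(\ud r,\ud z,\ud w)\coloneqq\E\big[u(r,z)\,u(r,z-w)\big]\,\ud r\,\ud z\,\Gamma(\ud w)
  \]
  is a nonnegative measure. Its mass $I_T\coloneqq\rho(\{r<T\})$ is at most
  $C_T^2\int_0^Tk(2r)\,\ud r$ by~\eqref{E:moment}, and this is finite
  by~\eqref{E:Dalang}.

  Integrating~\eqref{E:mild} against a bounded Borel function
  $\psi\colon\R^d\to\mathbb C$ gives
  \begin{equation}\label{E:tested}
    \int_{\R^d}\psi(x)\,u(t,x)\,\ud x
    =(p_t*\psi)(0)+\beta\int_0^t\!\int_{\R^d}(p_{t-r}*\psi)(z)\,u(r,z)\,W(\ud r,\ud z).
  \end{equation}
  The stochastic Fubini theorem applies because, by~\eqref{E:moment}, the
  $L^2(\Omega)$ norm of the stochastic term in~\eqref{E:mild} is integrable in $x$.
  The It\^o isometry now yields
  \begin{equation}\label{E:second}
    \E\Big|\int_{\R^d}\psi(x)\,u(t,x)\,\ud x\Big|^2
    =|(p_t*\psi)(0)|^2
    +\beta^2\int_{\{r<t\}}(p_{t-r}*\psi)(z)\,\overline{(p_{t-r}*\psi)(z-w)}\,\ud\rho .
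  \end{equation}

  \smallskip
  \noindent\textit{Step 2: Proof of (i).} The choice $\psi=1$ shows that $(\cz_t)$
  is a martingale with mean one and that $\E[\cz_T^2]=1+\beta^2I_T$. We bound $I_T$
  in terms of itself, in the spirit of Khas'minskii's lemma. For
  $\psi(x)=e^{-i\xi\cdot x}$, identity~\eqref{E:second} implies
  \[
    \E|\widehat u(t,\xi)|^2\le e^{-t|\xi|^2}+\beta^2\int_{\{r<t\}}e^{-(t-r)|\xi|^2}\,\ud\rho,
    \quad\text{and so}\quad
    \int_0^T\E|\widehat u(t,\xi)|^2\,\ud t\le\frac{1+\beta^2I_T}{|\xi|^2}.
  \]
  For fixed $t$, we have $u(t,\cdot)\in L^1\cap L^2$ almost surely. The function
  $c(w)=\int u(t,z)\,u(t,z-w)\,\ud z$ is then nonnegative, bounded, continuous and
  integrable. Fatou's lemma and~\eqref{E:Gamma-eps} give
  \[
    \int c\,\ud\Gamma
    \le\liminf_{\ep\downarrow0}\int(c*p_\ep)\,\ud\Gamma
    =\liminf_{\ep\downarrow0}\int c(w)\,\Gamma_\ep(w)\,\ud w
    =(2\pi)^{-d}\int|\widehat u(t,\xi)|^2\,\widehat f(\ud\xi).
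  \]
  Taking expectations and integrating over $t<T$, we obtain
  $I_T\le\Upsilon(0)(1+\beta^2I_T)$. Since $I_T<\infty$, it follows that
  $I_T\le\Upsilon(0)/(1-\beta^2\Upsilon(0))$ for all $T$. Thus $\rho$ is a finite
  measure, and $\cz_T$ converges in $L^2(\Omega)$ to a limit $\cz_\infty$ with mean
  one.

  Each $\phi\in\cd$ vanishes for large times. Letting $T\to\infty$ in~\eqref{E:FK},
  with $n=1$ and $B=\R^d$, we therefore get
  \[
    \E\big[\ce(\phi)\,\cz_\infty\big]=\bE_0\Big[e^{\beta\int_0^\infty V_\phi(t,X_t)\,\ud t}\Big].
  \]
  This is~\eqref{E:laplace}, with $\mu$ the law of the sequence
  $(\beta\int_0^\infty V_{e_j}(t,X_t)\,\ud t)_{j\ge1}$. Hence $\cz_\infty>0$ almost
  surely.

  \smallskip
  \noindent\textit{Step 3: Proof of (ii).} We may assume that $\nu(g)=0$. Apply
  \eqref{E:second} with $t=T$ and $\psi(x)=g(x/\sqrt T)$. The first term on the
  right is $\nu(g)^2=0$. In the second term, the function
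  \[
    (p_{T-r}*\psi)(z)=(p_{1-r/T}*g)(z/\sqrt T)
  \]
  is bounded by $\|g\|_\infty$, and for fixed $(r,z)$ it tends to
  $(p_1*g)(0)=\nu(g)=0$. Since $\rho$ is finite, dominated convergence shows that
  \[
    \cz_T\,\bE^W_{\beta,T}\big[g(X_T/\sqrt T)\big]=\int_{\R^d}g(x/\sqrt T)\,u(T,x)\,\ud x
    \longrightarrow0\quad\text{in }L^2(\Omega).
  \]
  Dividing by $\cz_T$, which converges in probability to $\cz_\infty>0$, completes
  the proof.
\end{proof}

\appendix

\section{The second moment bound}\label{S:appendix}

We recall the Picard estimate that gives~\eqref{E:moment}, along the lines
of~\cite{CK,CH}. It does not require $\Gamma$ to have a density. By translation
invariance we may take $(s,y)=(0,0)$. The solution of~\eqref{E:mild} is
$\sum_{n\ge0}J_n$, where
\[
  J_0(t,x)=p_t(x),\qquad
  J_{n+1}(t,x)=\beta\int_0^t\!\int_{\R^d}p_{t-r}(x-z)\,J_n(r,z)\,W(\ud r,\ud z).
\]
By~\eqref{E:Dalang} and dominated convergence, there is $\lambda>0$ with
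$16\beta^2\Upsilon(4\lambda)\le1$. We claim that
\begin{equation}\label{E:picard}
  \|J_n(t,x)\|_2\le2^{-n}e^{\lambda t}\,p_t(x),\qquad n\ge0 .
\end{equation}
This is clear for $n=0$. Suppose that it holds for $n$, and put $\tau=r(t-r)/t$,
so that $p_{t-r}(x-z)\,p_r(z)=p_t(x)\,p_\tau(z-rx/t)$. The It\^o isometry and the
Cauchy--Schwarz inequality give
\[
  \|J_{n+1}(t,x)\|_2^2\le4^{-n}\beta^2\,p_t(x)^2\int_0^te^{2\lambda r}\,k(2\tau)\,\ud r .
\]
With $\theta=\min(r,t-r)$ we have $2\tau\ge\theta$ and $r\le t-\theta$. Since $k$
is nonincreasing, the last integral is at most
\[
  2e^{2\lambda t}\int_0^\infty e^{-2\lambda\theta}\,k(\theta)\,\ud\theta=4e^{2\lambda t}\,\Upsilon(4\lambda).
\]
This proves~\eqref{E:picard} for $n+1$. Summing over $n$ gives~\eqref{E:moment}
with $C_T=2e^{\lambda T}$.

\end{document}
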